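\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathbb R^2}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Long-time separation in the vortex-wave system]{Long-time separation between the fluid and the point vortex in the vortex-wave system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in the vortex-wave system with arbitrary integrable and bounded vorticity, no fluid particle approaches the point vortex faster than $t^{-1/2}$, up to a logarithmic factor. The classical bound is doubly exponential. The same rate holds for a fixed vortex, where the classical bound is exponential. For the moving vortex our estimate allows a bounded force, and in that class the exponent $1/2$ is optimal.
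\end{abstract}

\maketitle

\section{Introduction}

We consider a planar ideal fluid whose vorticity is the sum of a bounded function $\om$ and of a Dirac mass of intensity $\gamma\neq0$ located at $z(t)$. Let $K(x)=x^\perp/(2\pi|x|^2)$ be the Biot-Savart kernel. The motion is described by the vortex-wave system of Marchioro and Pulvirenti \cite{MP}:
\begin{equation}\label{VW}
\begin{cases}
\partial_t\om+\big(v+\gamma K(\cdot-z)\big)\cdot\nabla\om=f,\qquad v=K*\om,\\
\dot z(t)=v(t,z(t)).
\end{cases}
\end{equation}
The force $f$ is zero unless otherwise stated. We refer to \eqref{VW} as the case of a \emph{moving} vortex. If the last equation is replaced by $z(t)\equiv z_0$, the vortex is \emph{fixed}. This second system was studied by Marchioro \cite{Mar}, and it governs the limit of flows around a shrinking obstacle \cite{ILN}.

\begin{definition}[Lagrangian solutions]\label{def}
A Lagrangian solution with initial condition $(\om_0,z_0)$ is a triple $(\om,z,\phi)$ with the following properties. The vorticity $\om$ belongs to $L^\infty(\R^+,L^1\cap L^\infty(\RR))$, the field $v=K*\om$ is continuous, and $z$ is the moving or fixed vortex starting from $z_0$. Each $\phi_t$ is an area-preserving homeomorphism of $\RR\setminus\{z_0\}$ onto $\RR\setminus\{z(t)\}$, with $\phi_0(x)=x$, and
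\begin{gather*}
\dot\phi_t(x)=v(t,\phi_t(x))+\gamma K(\phi_t(x)-z(t)),\\
\om(t,\phi_t(x))=\om_0(x)+\int_0^tf(s,\phi_s(x))\,ds.
\end{gather*}
\end{definition}

For the moving vortex and $f=0$, such solutions exist for all $\om_0\in L^1\cap L^\infty$ \cite{MP}, and Lacave and Miot proved that every distributional solution in this class is Lagrangian \cite[Proposition 4.1]{LM}. We set $\|\om_0\|=\|\om_0\|_{L^1}+\|\om_0\|_{L^\infty}$.

Much of the theory of \eqref{VW} rests on a lower bound for the distance between the fluid particles and the vortex. The almost-Lipschitz regularity of $v$ gives, for $|x-z_0|\le1$,
\begin{equation}\label{old}
|\phi_t(x)-z(t)|\ge\exp\big(1-(1-\log|x-z_0|)e^{Ct}\big).
\end{equation}
This is what makes the flow global in \cite{MP}. It also implies that a vorticity which is constant near $z_0$ stays constant on a disc of doubly exponentially small radius \cite[Proposition 3.4]{LM}. That fact underlies the uniqueness theorems of Starovoitov \cite{St} and of Lacave and Miot \cite{LM}. Meyer \cite{Me} recently obtained uniqueness when $\om_0(x)-\om_0(z_0)=O(|x-z_0|^\alpha)$ with $\alpha>2$. Under this hypothesis he shows that the distance to the vortex changes by $O(|x-z_0|^3)$ on bounded time intervals, but his lower bound for large times is again doubly exponential. For the fixed vortex, the known bound is $e^{-Ct}$, see \cite{Mar} and \cite[Proposition 4.3]{LM}.

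For two ordinary fluid particles, estimates like \eqref{old} cannot be improved in general \cite{BC,KS}. On the other hand, point vortices are observed to carry cores which the surrounding fluid does not penetrate \cite{KZ}. Rigorous results in this direction require much regularity. KAM theory applies to a passive particle in a given smooth time-periodic field \cite{OOT}, and Ionescu and Jia \cite{IJ} proved asymptotic stability of the vortex for small Gevrey vorticities supported away from it.

Our main result shows that the vortex acts as a barrier for every bounded vorticity, with no condition on its size, sign, support or regularity.

\begin{theorem}\label{main}
Let $\om_0\in L^1\cap L^\infty(\RR)$, and let $(\om,z,\phi)$ be a Lagrangian solution with $f=0$, the vortex being either moving or fixed. There is $c>0$, depending only on $\gamma$ and $\|\om_0\|$, such that for all $t\ge0$ and $x\ne z_0$,
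\begin{equation}\label{new}
|\phi_t(x)-z(t)|\ge c\min\Big\{|x-z_0|,\ \frac{1}{(1+t)^{1/2}\log^{3/2}(2+t)}\Big\}.
\end{equation}
\end{theorem}

In particular, the disc on which the vorticity stays constant in \cite{St,LM} shrinks at most algebraically.

For the moving vortex, Theorem \ref{main} comes from a scale-invariant estimate on the angular velocity induced by the vortex,
\[
\Om(t,x)=\frac{|\gamma|}{2\pi|\phi_t(x)-z(t)|^2}.
\]
Although $\partial_t\Om$ may be as large as $\|\om\|_{L^\infty}\Om$, its time average is at most of order $\|\om\|_{L^\infty}^2$, up to logarithms.

\begin{theorem}\label{drift}
Let $(\om,z,\phi)$ be a Lagrangian solution with a moving vortex and a force $f$. Let $M,\ell>0$ be such that, for all $t$,
\begin{gather*}
\|\om(t)\|_{L^\infty}\le M,\qquad\|\om(t)\|_{L^1}\le M\ell^2,\\
\|f(t)\|_{L^\infty}\le M^2,\qquad\|f(t)\|_{L^1}\le M^2\ell^2.
\end{gather*}
If $\Om(\cdot,x)\le\lambda$ on $[s,t]$, then
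\[
|\Om(t,x)-\Om(s,x)|\le CML+CM^2L^3(t-s),
\]
where $L=\log\big(e+\lambda/M+\lambda\ell^2/|\gamma|\big)$ and $C$ is a universal constant.
\end{theorem}

Thus, up to logarithms, a particle at a small distance $r$ keeps that distance for a time $r^{-2}$, that is, for $r^{-4}$ revolutions. Since $C$ is universal, we also get a stability result for rough perturbations of either sign. It holds far beyond the time $\eps^{-1}$ at which the dynamics becomes nonlinear.

\begin{corollary}\label{stab}
Consider a moving vortex with $\gamma=1$ and $f=0$. Assume that $\om_0$ is supported in $B(z_0,1)$ and that $|\om_0|\le\eps$, with $\eps$ small enough. Then, for $t\le c\,\eps^{-2}|\log\eps|^{-3}$ and $0<|x-z_0|\le1$,
\[
\Big|\frac{|\phi_t(x)-z(t)|}{|x-z_0|}-1\Big|\le C\eps|\log\eps|+C\eps^2|\log\eps|^3\,t,\qquad|z(t)-z_0|\le C\eps,
\]
with universal constants $c,C>0$.
\end{corollary}

Apart from the logarithms, the term $M^2(t-s)$ in Theorem \ref{drift} cannot be improved.

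\begin{theorem}\label{sharp}
Let $\gamma=2\pi$. For every small $\eps>0$ there is a Lagrangian solution with a moving vortex, with $\om$ and $f$ smooth and supported in $B(0,2)$, such that
\[
|\om|\le C\eps,\qquad|f|\le C\eps^2,\qquad f\in L^1(\R^+\times\RR),
\]
and there is a point $x$ with $|\Om(t,x)-1-\eps^2t/4|\le\eps$ for all $t\ge0$.
\end{theorem}

This example uses the force in an essential way. We do not know whether the rate $t^{-1/2}$ is attained when $f=0$.

Let us describe the method. The radial velocity that one particle induces on another is, up to an error, a time derivative divided by the difference of their angular velocities. Suppose that all angular velocities of a given size oscillate by at most $P$ on a short time interval. We may then freeze this denominator whenever it exceeds $P$, while the other particles occupy a thin annulus. This yields a new bound on the oscillation which is better than $P$, and we iterate. For the fixed vortex, the fluid has a nonzero velocity relative to the vortex and the orbits are less circular. This creates resonances $k:k+1$ of all orders between different orbits, whose total effect has to be estimated.

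Several ingredients have antecedents. Integrating the field along a trajectory over short intervals, after sorting the other particles by relative velocity, is the method of Pfaffelmoser and Schaeffer for the Vlasov-Poisson system \cite{Pf,Sc}. The analogy between sheared vorticity and a plasma is developed in \cite{BCY}. The stream function serves as a corrected distance to the vortex in \cite{Mar,LM,Me}, and we use it in this way for the fixed vortex. Meyer \cite[Section 1.2.1]{Me} also predicts that the fast rotation of the vorticity should produce further cancellations.

Section \ref{sec2} contains the iteration. The moving and fixed vortices are treated in Sections \ref{sec3} and \ref{sec4}. In Section \ref{sec5} we prove Theorem \ref{sharp}, and we discuss several vortices and the growth of $\nabla\om$.

\section{From short times to long times}\label{sec2}

We identify $\RR$ with $\mathbb C$, so that $K(x)=i/(2\pi\bar x)$. We start with two elementary facts, the first of which is classical \cite{MB}.

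\begin{lemma}\label{loglip}
Let $\varphi(s)=s\log(e+1/s)$. If $v=K*\om$, then
\[
\|v\|_{L^\infty}\le C\|\om\|,\qquad|v(x)-v(y)|\le C\|\om\|\,\varphi(|x-y|).
\]
\end{lemma}

\begin{lemma}\label{annulus}
For $d>0$, let $D_d=\{\xi:\frac13\le|\xi|\le3,\ \big||\xi|-1\big|\le d\}$. Then
\[
\int_{D_d}\big(1+\big|\log|1-\xi|\big|\big)\,d\xi\le Cd,\qquad
\int_{D_d}\frac{d\xi}{|1-\xi|}\le Cd\log(e+1/d).
\]
\end{lemma}

\begin{proof}
On the circle of radius $\sigma$, the two integrals are at most $C$ and $C\log(e+1/|\sigma-1|)$ respectively. We then integrate in $\sigma$.
\end{proof}

Now let $(A_q)$ be a family of positive continuous functions on $\R^+$. Let $\mathcal L:(0,\infty)\to[1,\infty)$ be nondecreasing, with $\mathcal L(5\lambda)\le3\mathcal L(\lambda)$. Given an index $p$ and an interval $I=[s,s+\tau]$, we write
\begin{equation}\label{notation}
\La=A_p(s),\quad L=\mathcal L(\La),\quad
P=L+\sup\big\{\osc_IA_q:\ \max_IA_q\le5\La\big\}.
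\end{equation}
We say that the family has \emph{property} (S) if there are $\eta_0\in(0,1]$ and $C_0>0$ such that, for all $p$ and $I$,
\begin{equation}\tag{S}\label{S}
\tau L^2\le\eta_0\quad\Longrightarrow\quad|A_p(s+\tau)-A_p(s)|\le C_0(L+\tau L^2P).
\end{equation}

\begin{lemma}\label{iteration}
Assume \eqref{S}. If $A_p\le\lambda$ on $[s,t]$, then
\begin{equation}\label{it1}
|A_p(t)-A_p(s)|\le C\mathcal L(\lambda)+C\mathcal L(\lambda)^3(t-s),
\end{equation}
where $C$ depends only on $\eta_0$ and $C_0$. If in addition $\mathcal L(\lambda)\le C_1\log(e+\lambda)$, then, with $C$ depending also on $C_1$,
\begin{equation}\label{it2}
A_p(t)\le2A_p(0)+C(1+t)\log^3(2+t).
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<\eta\le\eta_0$ with $9C_0\eta\le1/10$. Let $Q(\lambda)$ be the supremum of $\osc_IA_p$ over all $p$ and $I$ such that $|I|\le\eta\mathcal L(\lambda)^{-2}$ and $\max_IA_p\le\lambda$. By positivity, $Q(\lambda)\le\lambda$.

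Such an interval is the union of nine intervals of length at most $\eta\mathcal L(5\lambda)^{-2}$. So \eqref{S} applies on each of its subintervals, with $P\le\mathcal L(\lambda)+9Q(5\lambda)$. We obtain
\[
Q(\lambda)\le2C_0\mathcal L(\lambda)+\tfrac1{10}Q(5\lambda).
\]
After $n$ iterations,
\[
Q(\lambda)\le2C_0\mathcal L(\lambda)\sum_{k<n}(3/10)^k+10^{-n}5^n\lambda.
\]
Letting $n\to\infty$ gives $Q(\lambda)\le3C_0\mathcal L(\lambda)$, and \eqref{it1} follows by subdividing $[s,t]$.

Next, take $\lambda=\max_{[0,t]}A_p$. By \eqref{it1}, either $\lambda\le2A_p(0)$ or $\lambda\le C(1+t)\log^3(e+\lambda)$. This proves \eqref{it2}.
\end{proof}

\section{The moving vortex}\label{sec3}

After a reflection we may assume that $\gamma>0$. Taking $\ell$ and $1/M$ as units of length and time, we may also assume that $M=\ell=1$. The constants in the first two subsections are universal.

\subsection{The interaction of two particles}

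We label the particles by their initial positions and work in the frame of the vortex. Set
\[
y_q(t)=\phi_t(q)-z(t),\qquad\Om_q(t)=\Om(t,q),\qquad\om_q(t)=\om(t,\phi_t(q)),
\]
so that $\dot\om_q=f_q:=f(t,\phi_t(q))$. By Lemma \ref{loglip},
\begin{equation}\label{ode}
\frac{\dot y_q}{y_q}=i\Om_q+w_q,\qquad
|w_q|\le C\log\Big(e+\frac1{|y_q|}\Big),
\end{equation}
where $w_q=\big(v(t,z+y_q)-v(t,z)\big)/y_q$. In particular $\dot\Om_q=-2\Om_q\re w_q$.

We fix a particle $p$ and write $x=y_p$. For $q\ne p$ we write $y=y_q$ and $\zeta=x/y$, and we note that $\zeta\ne1$. Define
\[
\kappa=\frac{\zeta^2}{1-\zeta},\qquad g=\log|1-\zeta|+\re\zeta.
\]
The Biot-Savart law gives
\[
|x|^2\,\overline{w_p}=-\frac i{2\pi}\int\om_q\Big(\frac x{x-y}+\frac xy\Big)dq=\frac i{2\pi}\int\om_q\,\kappa\,dq,
\]
and therefore
\begin{equation}\label{force}
\dot\Om_p=\int m\im\kappa\,dq,\qquad m=\frac{\Om_p\,\om_q}{\pi|x|^2}.
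\end{equation}
The integral converges absolutely, locally uniformly in time.

On the other hand, $\dot g=-\re(\kappa\dot\zeta/\zeta)$. Let $\nu$ be any real, nonvanishing $C^1$ function on an interval $I$, and put $\delta=\dot\zeta/\zeta-i\nu$. Then $\nu\im\kappa=\dot g+\re(\kappa\delta)$, so that
\begin{equation}\label{ibp}
\int_Im\im\kappa\,dt=\Big[\frac{mg}\nu\Big]_{\partial I}-\int_Ig\,\frac d{dt}\Big(\frac m\nu\Big)dt+\int_I\frac m\nu\re(\kappa\delta)\,dt.
\end{equation}

\subsection{The short-time estimate}

\begin{proposition}\label{propmoving}
The family $(\Om_q)$ has property \eqref{S}, with universal constants and $\mathcal L(\lambda)=\log(e+\lambda+\lambda/\gamma)$.
\end{proposition}

\begin{proof}
We use the notation \eqref{notation} and set $r=|x(s)|$, so that $\log(e+1/r)\le CL$. By \eqref{ode}, we have $|w_q|\le CL$ when $r/4\le|y_q|\le4r$. Hence, if $\eta_0$ is small, any particle which meets the annulus $r/2\le|y|\le2r$ during $I$ has a modulus varying by a factor at most $1.01$ on $I$. This applies to $p$, so on $I$ we have
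\begin{equation}\label{m}
|m|\le C\frac\La{r^2}|\om_q|,\qquad|\dot m|\le C\frac\La{r^2}\big(L|\om_q|+|f_q|\big).
\end{equation}
We call $q$ \emph{near} if $\frac23r\le|y_q(s)|\le\frac32r$, and \emph{far} otherwise. We integrate \eqref{force} over $I$ and estimate the two contributions. At each time we use the area-preserving change of variables $q\mapsto y_q$.

\medskip\noindent\textbf{Step 1. Far particles.}
Throughout $I$ we have $|\zeta|\le0.7$ or $|\zeta|\ge1.4$. Thus $|g|+|\kappa|\le C|\zeta|^2$. We apply \eqref{ibp} with $\nu=\Om_p-\Om_q=\Om_p(1-|\zeta|^2)$, for which
\[
|\nu|\ge c\La(1+|\zeta|^2),\qquad|\delta|+|\dot\nu/\nu|\le C(L+|w_q|).
\]
It follows that
\[
\frac\La{r^2}\,\frac{|g|+|\kappa|}{|\nu|}\le\frac C{r^2+|y|^2}.
\]
The contribution of the far particles is therefore at most
\begin{equation}\label{far}
C\sup_I\int\frac{|\om_q|\,dq}{r^2+|y|^2}+C\int_I\int\frac{(L+|w_q|)|\om_q|+|f_q|}{r^2+|y|^2}\,dq\,dt.
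\end{equation}
By \eqref{ode} and the bounds on $\om$ and $f$, this is at most $C(L+\tau L^2)\le CL$.

\medskip\noindent\textbf{Step 2. Near particles.}
These satisfy $\Om_q\le5\La$ on $I$, so $\osc_I\Om_q\le P$. Set $u=\La-\Om_q(s)$, so that $|u|\le2\La$. We divide the near particles into the sets
\begin{equation}\label{shells}
E_0=\{|u|\le P\},\qquad E_j=\{2^{j-1}P<|u|\le2^jP\},\quad j\ge1.
\end{equation}
Since $P\ge1$, at most $CL$ of them are nonempty.

For $q\in E_j$ we have $|\Om_p-\Om_q|\le3\cdot2^jP$ on $I$. Hence $y/x$ stays in $D_d$ with $d=C2^jP/\La$. Lemma \ref{annulus} gives, at each time of $I$,
\begin{equation}\label{shellint}
\frac\La{r^2}\int_{E_j}|g|\,dq\le C2^jP,\qquad
\frac\La{r^2}\int_{E_j}|\kappa|\,dq\le C2^jPL.
\end{equation}
By the second inequality, $E_0$ contributes at most $C\tau PL$.

For $j\ge1$ we apply \eqref{ibp} with the \emph{constant} frequency $\nu=u$. By \eqref{ode}, $|\delta|\le2P+CL\le CP$. In view of \eqref{m} and \eqref{shellint}, the three terms of \eqref{ibp}, integrated over $E_j$, are bounded by $C$, $C\tau L$ and $C\tau PL$. Summing over $j$ gives $C(L+\tau L^2P)$, which proves \eqref{S}.
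\end{proof}

\subsection{Proofs of Theorem \ref{drift} and Corollary \ref{stab}}

Theorem \ref{drift} is inequality \eqref{it1} written in the original units. When $f=0$ the norms of $\om$ are conserved, and \eqref{it2} gives Theorem \ref{main} for the moving vortex.

For Corollary \ref{stab} we take $M=\eps$ and $\ell^2=\pi$. Let $\La=\Om(0,x)\ge1/(2\pi)$. With $\lambda=2\La$ we have $L\le C|\log\eps|\log(e+\La)$. So, as long as $\Om(\cdot,x)\le2\La$,
\[
|\Om(t,x)/\La-1|\le C\eps|\log\eps|+C\eps^2|\log\eps|^3\,t.
\]
For $\eps$ and $c$ small the right-hand side is at most $1/2$, so by continuity the inequality holds on the whole time interval. This proves the first estimate and shows that $\om(t)$ is supported in $B(z(t),2)$.

Since $K$ is odd, the quantity
\[
z+\int x\,\om\,dx=\Big(1+\int\om_0\,dx\Big)z+\int(x-z)\,\om\,dx
\]
is conserved. The last integral is $O(\eps)$, and the second estimate follows. \qed

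\section{The fixed vortex}\label{sec4}

Here $f=0$ and $z\equiv0$. By a reflection and a change of the time unit we may assume that $\gamma=2\pi$. Constants now depend on $\|\om_0\|$. We keep the notation $y_q=\phi_t(q)$, $x=y_p$, $y=y_q$ and $\zeta=x/y$. The equation of motion is
\begin{equation}\label{odefixed}
\frac{\dot y}y=\frac{i+v(t,y)\bar y}{|y|^2}.
\end{equation}
The correction to the angular velocity has size $1/|y|$, instead of $\log(1/|y|)$ in \eqref{ode}.

\subsection{A corrected angular velocity}

Let
\[
\psi(t,x)=\frac1{2\pi}\int\log|1-x/y|\,\om(t,y)\,dy,
\]
so that $v=\nabla^\perp\psi$ and $\psi(t,0)=0$. Let $\chi$ be a smooth cut-off, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. We define
\[
J(t,y)=|y|^{-2}e^{-2\chi(y)\psi(t,y)},\qquad J_q(t)=J(t,y_q(t)).
\]
Then $J$ is comparable to $|y|^{-2}$, and $J=|y|^{-2}(1+O(|y|))$.

\begin{lemma}\label{J}
Each $J_q$ is locally Lipschitz, with $|\dot J_q|\le CJ_q$. Moreover, while $|x|<1$,
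\begin{equation}\label{Jdot}
\frac{\dot J_p}{J_p}=-\frac1\pi\int\om_0(q)\,T\,dq,\qquad T=\re\Big(\frac x{y-x}\,\frac{\dot y}y\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\frac d{dt}\log|1-\zeta|=\re\frac{\dot x}{x-y}+T$. Let $|x|\le3$. If $|y|\ge|x|/2$, then
\[
|T|\le C\frac{|x|}{|x-y|}\big(|y|^{-2}+|y|^{-1}\big).
\]
If $|y|\le|x|/2$, we write $T=\re\frac{\dot y}{y-x}-\re\frac{v(t,y)}y$ and get $|T|\le C/(|x||y|)$. Hence $\int|\om_0||T|\,dq\le C$. By Fubini's theorem,
\[
\frac d{dt}\psi(t,x(t))=\dot x\cdot\nabla\psi+\frac1{2\pi}\int\om_0\,T\,dq.
\]
Since $\dot x$ is orthogonal to $\nabla(\log|x|+\psi)$, we obtain \eqref{Jdot} and the bound on $\dot J_p$ for $|x|<1$. For $|x|\ge1$ the bound follows from $|\dot x|\le C$.
\end{proof}

\begin{lemma}\label{B}
Equation \eqref{odefixed} can be written
\begin{equation}\label{odeB}
\frac{\dot y}y=J_q\big(i+B(t,y)\big),\qquad B(t,y)=b_1(t,y)\,y+b_2(t,y)\,\bar y,
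\end{equation}
where $b_1(t,0)=-\overline{v(t,0)}$ and $b_2(t,0)=2v(t,0)$. Each of the functions $b=v,b_1,b_2$ is bounded and satisfies
\begin{equation}\label{mod}
|b(t,y)-b(t',y')|\le C|t-t'|^{1/2}+C\varphi(|y-y'|).
\end{equation}
Along any trajectory, if $|t-t'|\le\sigma^2$ and $0<\sigma\le1$, then
\begin{equation}\label{modtraj}
|b(t,y_q(t))-b(t',y_q(t'))|\le C\varphi(\sigma).
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma\le1$ let $K_\sigma=(1-\chi(\cdot/\sigma))K$. Then $|v-K_\sigma*\om|\le C\sigma$, and
\[
|\partial_t(K_\sigma*\om)(x)|\le C\int\frac{(1+|y|^{-1})|\om(t,y)|}{\sigma^2+|x-y|^2}\,dy\le\frac C\sigma.
\]
Taking $\sigma^2=|t-t'|$ and using Lemma \ref{loglip}, we get \eqref{mod} for $v$.

With $V(t,y)=\int_0^1v(t,sy)\,ds$, we have $2i\psi=V\bar y-\bar Vy$. By \eqref{odefixed}, $B=i(e^{2\chi\psi}-1)+e^{2\chi\psi}v\bar y$. So we may take
\[
b_1=-H\bar V,\qquad b_2=HV+e^{2\chi\psi}v,\qquad H=\chi\int_0^1e^{2s\chi\psi}\,ds.
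\]
These functions inherit \eqref{mod} from $v$.

Finally, by Lemma \ref{J}, $|y_q|$ varies by a bounded factor in unit time. Between $t$ and $t'$ we thus have either $|y_q|\le C\sigma$ throughout, or $|\dot y_q|\le C/\sigma$ throughout. In both cases $|y_q(t)-y_q(t')|\le C\sigma$, and \eqref{modtraj} follows.
\end{proof}

We will also use the following form of integration by parts.

\begin{lemma}\label{osc}
Let $I$ be an interval of length $\tau\le1$. Let $Z$ and $\nu$ be Lipschitz on $I$, with $\nu$ real, and assume that
\[
|Z|\le Z_0,\qquad|\dot Z-i\nu Z|\le\mu Z_0,\qquad|\nu|\ge\nu_0>0,\qquad|\dot\nu|\le C|\nu|.
\]
Let $c$ be continuous, with $|c|\le c_0$ and $|c(t)-c(t')|\le c_0\epsilon$ for $|t-t'|\le h$. Then
\[
\Big|\int_IcZ\,dt\Big|\le Cc_0Z_0\Big(\epsilon\tau+\frac{1+\mu\tau+\epsilon\tau/h}{\nu_0}\Big).
\]
\end{lemma}

\begin{proof}
Extend $c$ by constants outside $I$, and let $c_h(t)$ be its mean over $[t,t+h]$. Then $|c-c_h|\le c_0\epsilon$ and $|\dot c_h|\le c_0\epsilon/h$. Replace $c$ by $c_h$ and $Z$ by $\dot Z/(i\nu)$, and integrate by parts.
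\end{proof}

\subsection{The short-time estimate}

\begin{proposition}\label{propfixed}
The family $(J_q)$ has property \eqref{S}, with $\mathcal L(\lambda)=\log(e+\lambda)$.
\end{proposition}

\begin{proof}
We use the notation \eqref{notation} and set $r=\La^{-1/2}$. We choose $\eta_0$ so that every $J_q$ varies by a factor at most $1.01$ on $I$. Lemma \ref{J} gives $\osc_IJ_p\le C\La\tau$, which implies \eqref{S} if $\La\le P$ or if $\La$ is bounded. So we assume that $P\le\La$ and that $r$ is smaller than a suitable constant. By \eqref{Jdot}, it suffices to prove that
\begin{equation}\label{goal}
\La\int|\om_0(q)|\,\Big|\int_IT\,dt\Big|\,dq\le C(L+\tau L^2P).
\end{equation}

For real $\alpha\ne\beta$, possibly depending on time, a direct computation gives
\begin{equation}\label{split}
\begin{gathered}
T=-\frac\beta{\alpha-\beta}\,\frac d{dt}\log|1-\zeta|+\re R,\\
R=\frac1{\alpha-\beta}\,\frac x{y-x}\Big(\alpha\frac{\dot y}y-\beta\frac{\dot x}x\Big).
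\end{gathered}
\end{equation}
Put $\La_q=J_q(s)$. We call $q$ \emph{outer} if $\La_q<\La/4$, \emph{inner} if $\La_q>4\La$, and \emph{near} otherwise.

\medskip\noindent\textbf{Step 1. Outer and inner particles.}
Let $\rho=|y(s)|$. On $I$, $|y|$ is comparable to $\rho$. Outer particles satisfy $J_q\le J_p/3$, $|\zeta|\le2/3$ and $\rho\ge r$. Inner particles satisfy $J_q\ge3J_p$, $|\zeta|\ge3/2$ and $\rho\le r$.

We take $\alpha=J_p(t)$ and $\beta=J_q(t)$ in \eqref{split}. The factor $\beta/(\alpha-\beta)$ has a bounded logarithmic derivative. After an integration by parts, the integral over $I$ of the first term of $T$ is therefore $O((r/\rho)^3)$ for outer particles and $O(\log(e+r/\rho))$ for inner ones. Its contribution to \eqref{goal} is at most $C$.

By \eqref{odeB},
\[
R=A\,\frac\zeta{1-\zeta}\big(B(t,y)-B(t,x)\big),\qquad A=\frac{J_pJ_q}{J_p-J_q},
\]
with $|A|+|\dot A|\le C/(r^2+\rho^2)$. We expand $\zeta/(1-\zeta)$ as $\sum_{k\ge1}\zeta^k$ for outer particles, and as $-\sum_{k\le0}\zeta^k$ for inner ones. Then $R$ is a sum of terms $cZ$, where
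\[
Z=\zeta^kW,\qquad W\in\{x,\bar x,y,\bar y\},
\]
and $c$ is $\pm A$ times $b_1$ or $b_2$ evaluated along one of the two trajectories. We have $|Z|\le Cr(2/3)^{|k|}$ and
\[
\frac{\dot Z}Z=i\nu+O\Big(\frac{|k|+1}{\min(r,\rho)}\Big),\qquad\nu=n_1J_p+n_2J_q,
\]
where $n_1,n_2$ are integers with $n_1+n_2=\pm1$.

For an inner particle, either $n_2=0$ and $|\nu|=J_p$, or $|n_1|\le2|n_2|$ and $|\nu|\ge|n_2|J_q/3$. For an outer particle with $n_1\ne0$, we have $|n_2|\le2|n_1|$ and $|\nu|\ge|n_1|J_p/3$. In all these cases $|\nu|\ge\La/4$ and $|\dot\nu|\le C|\nu|$. By \eqref{modtraj}, Lemma \ref{osc} applies with $h=r^2$ and $\epsilon=CrL$. After summation in $k$, the integrals of these terms are bounded by
\[
\frac{Cr^2}{r^2+\rho^2}\Big(\tau L+r+\frac{\tau r}{\min(r,\rho)}\Big).
\]
They contribute at most $C(\tau L^2+L)\le CL$ to \eqref{goal}.

The only remaining term is the outer one with $n_1=0$, that is, $k=1$ and $W=\bar x$. We write it as $cZ$ with
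\[
Z=1/y,\qquad c=-A|x|^2b_2(t,x),\qquad|c|\le Cr^2\rho^{-2}.
\]
For $\rho\ge1$ it is $O(r^2)$, and it contributes at most $C$. For $r\le\rho\le1$ we use Lemma \ref{osc} with $\nu=-J_q$, $\mu=C/\rho$, $h=\rho^2$ and $\epsilon=C\rho L$. This choice of $\epsilon$ is allowed by \eqref{modtraj} and by $|x|^2=J_p^{-1}(1+O(r))$. The integral is at most $Cr^2(\tau L\rho^{-2}+\rho^{-1})$, and the contribution to \eqref{goal} is at most $C(\tau L^2+1)$.

\medskip\noindent\textbf{Step 2. Straightening the near orbits.}
Near particles satisfy $r/3\le|y|\le3r$ and $\osc_IJ_q\le P$. Let $a(t)$ be the mean of $v(\cdot,0)$ over $[t,t+r^2]$. By Lemma \ref{B}, $|\dot a|\le C/r$, and for $|y|\le3r$,
\begin{equation}\label{expand}
B(t,y)=2a\bar y-\bar ay+O(r^2L),\qquad\psi(t,y)=-\re(ia\bar y)+O(r^2L).
\end{equation}
Define $\ty=y\exp(-2ia\bar y-i\bar ay)$, and $\tx$ in the same way. The differential of $y\mapsto\ty$ is the identity up to $O(r)$ on $B(0,3r)$, so
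\begin{equation}\label{bilip}
\ty=y(1+O(r)),\qquad\ty-\tx=(y-x)(1+O(r)).
\end{equation}
From \eqref{odeB}, \eqref{expand} and $\dot y=iJ_qy+O(1)$ we find
\[
|\ty|^{-2}=J_q+O(L),\qquad\frac1{\ty}\frac{d\ty}{dt}=iJ_q+O(L).
\]
Write $\xi=\ty/\tx=|\xi|e^{i\theta}$, $u=\La-\La_q$ and $\sigma=(\La/\La_q)^{1/2}$. On $I$ we get
\begin{equation}\label{phases}
|\xi|=\sigma+O(P/\La),\qquad\dot\theta=-u+O(P),\qquad\frac1{\tx}\frac{d\tx}{dt}=i\La+O(P).
\end{equation}

We divide the near particles into the sets $E_j$ of \eqref{shells}, of which at most $CL$ are nonempty. To prove \eqref{goal}, it is enough to show that each contributes at most $C(1+\tau PL)$.

Fix a nonempty $E_j$ and set $d=2^jP/\La\le6$. On $E_j$ we have $\xi\in D_{Cd}$, and $|1-\zeta|$ is comparable to $|1-\xi|$. By \eqref{bilip} and Lemma \ref{annulus}, at each time of $I$,
\begin{equation}\label{shell2}
\int_{E_j}\big(1+\big|\log|1-\zeta|\big|\big)\,dq\le Cr^2d,\qquad
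\int_{E_j}\frac{dq}{|1-\xi|}\le Cr^2dL.
\end{equation}
Since $|T|\le C\La/|1-\xi|$, the set $E_0$ contributes at most $C\tau PL$.

Let $j\ge1$, so that $|u|/\La$ and $|\log\sigma|$ are comparable to $d$. We take the constants $\alpha=\La$ and $\beta=\La_q$ in \eqref{split}. By \eqref{shell2}, the first term of $T$ contributes at most $C$. By \eqref{odeB} and \eqref{expand},
\[
R=\frac{\La\La_q}u\Big(2ax\,\frac{\bar y-\bar x}{y-x}-\bar ax\Big)+O\Big(\frac P{d|1-\xi|}\Big).
\]
Introduce
\[
F(\xi)=\frac{1-\bar\xi}{1-\xi}=-\bar\xi+\frac{1-|\xi|^2}{1-\xi},
\]
which satisfies $|F(\xi)-F(\xi')|\le4|\xi-\xi'|/|1-\xi|$. By \eqref{bilip},
\[
x\,\frac{\bar y-\bar x}{y-x}=\overline{\tx}F(\xi)+O(r^2).
\]
Using \eqref{phases} to replace $\xi$ by $\sigma e^{i\theta}$, we arrive at
\begin{equation}\label{R}
R=\frac{\La\La_q}u\Big(2a\overline{\tx}\,G(\theta)-2a\sigma\overline{\tx}e^{-i\theta}-\bar a\tx\Big)+O\Big(\frac P{d|1-\xi|}\Big),
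\end{equation}
where $G(\theta)=(1-\sigma^2)/(1-\sigma e^{i\theta})$. By \eqref{shell2}, the remainder contributes at most $C\tau PL$.

\medskip\noindent\textbf{Step 3. The resonances.}
We apply Lemma \ref{osc} with $c=a$ and $\epsilon=Ch/r$, and let $h\to0$. Together with \eqref{phases} and the trivial bound, this gives for $k\in\mathbb Z$
\begin{equation}\label{modes}
\Big|\int_Ia\overline{\tx}e^{ik\theta}\,dt\Big|\le Cr\min\Big\{1,\frac{N_k}{|\La+ku|}\Big\},\quad
N_k=1+\frac\tau r+(|k|+1)\tau P.
\end{equation}
For $k=0$ and $k=-1$ the denominator is at least $\La/4$. Recall that the prefactor in \eqref{R} is $O(\La/d)$ and that $|E_j|\le Cr^2d$. So the last two terms in the bracket of \eqref{R}, and the mean value of $G$, contribute at most $CrN_1\le C(1+\tau P)$.

Suppose first that $d\le r$. Since $|1-\sigma|\ge cP/\La$, \eqref{phases} gives $|G|\le Cd/|1-\xi|$. By \eqref{shell2}, the whole term containing $G$ contributes at most $C\tau Ld/r\le C\tau L$.

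Suppose now that $d>r$. The Fourier coefficients of $G$ satisfy $|G_k|\le Cde^{-cd|k|}$. On the annulus $r/3\le|y|\le3r$, the radial derivative of $J(s,\cdot)$ is at most $-cr^{-3}$. Hence the image of the measure $dq$ under $q\mapsto u$ has density at most $Cr^4$. By \eqref{modes}, a mode $k\ne0$ contributes at most
\begin{multline*}
C\La\cdot\frac\La d\cdot de^{-cd|k|}\cdot r\cdot r^4\int_{|u|\le3\La}\min\Big\{1,\frac{N_k}{|\La+ku|}\Big\}du\\
\le Cr\,e^{-cd|k|}\,\frac{N_k}{|k|}\log(e+|k|\La).
\end{multline*}
Since $\log(e+|k|\La)\le CL(1+d|k|)$, the sum over $k\ne0$ is at most
\[
CrL\Big(\big(1+\frac\tau r\big)L+\frac{\tau P}d\Big)\le C(1+\tau PL).
\]
Here we used $rL^2\le C$, $\tau L^2\le1$ and $r<d$. This completes the proof of \eqref{goal}.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

By Proposition \ref{propfixed}, inequality \eqref{it2} holds for the family $(J_q)$. Since $J_q$ is comparable to $|\phi_t(q)|^{-2}$, we obtain \eqref{new} for the fixed vortex. \qed

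\section{Final remarks and comments}\label{sec5}

\subsection{Optimality in the presence of a force}

We prove Theorem \ref{sharp} by letting a particle ride on a wave whose frequency increases linearly. We use the polar angle $\theta$ and $\lambda=|x|^{-2}$ as coordinates, and set
\[
\La(t)=1+\frac{\eps^2t}4,\qquad\sigma=\frac{\lambda-\La(t)}\eps,\qquad\alpha=\theta-\int_0^t\La.
\]
Choose $\chi_0\in C_c^\infty(-1,1)$, nonnegative and with integral $1$, and define
\[
\om=\eps\chi_0(\sigma)\cos2\alpha.
\]
Since $\om$ is even in $x$, the smooth field $v$ vanishes at the origin. So $z\equiv0$ solves $\dot z=v(t,z)$, and the flow is globally defined on $\RR\setminus\{0\}$. We let $f$ be the left-hand side of the transport equation in \eqref{VW}.

Separation of variables gives $v=\nabla^\perp\psi$ with
\[
\psi=-\frac{\eps^2}8\cos2\alpha\int\min\Big\{\frac\lambda{\lambda'},\frac{\lambda'}\lambda\Big\}\frac{\chi_0(\sigma')}{\lambda'^2}\,d\sigma',\qquad\lambda'=\La+\eps\sigma'.
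\]
The trajectories solve $\dot\lambda=2\lambda^2\partial_\theta\psi$ and $\dot\theta=\lambda-2\lambda^2\partial_\lambda\psi$. For $|\sigma|\le1$ this becomes, uniformly in $t$,
\begin{equation}\label{pendulum}
\dot\sigma=\eps\Big(\frac12\sin2\alpha-\frac14+O(\eps)\Big),\qquad\dot\alpha=\eps\big(\sigma+O(\eps)\big).
\end{equation}
Hence $|f|\le C\eps^2$. The support of $f(t)$ has area $O(\eps\La(t)^{-2})$, so $f\in L^1(\R^+\times\RR)$.

Let $\xi_\pm=\sigma\pm\alpha$. In the square $|\xi_\pm|\le1/2$, system \eqref{pendulum} reads
\[
\dot\xi_\pm=\eps(\pm\xi_\pm+e_\pm),\qquad|e_\pm|\le\frac1{12}+\frac14+C\eps<\frac12.
\]
Trajectories can thus leave the square only through the sides $\xi_+=\pm1/2$, and they cross these sides transversally. We conclude by Wa\.zewski's argument. On the segment $\xi_-=0$, the initial points leaving through each of the two sides form two disjoint, nonempty, relatively open sets. By connectedness, some trajectory never leaves the square. It satisfies $|\lambda-\La(t)|\le\eps/2$ for all $t$. \qed

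\subsection{The case of several point vortices}

Consider the unforced system with $N$ moving vortices $z_i$ of intensities $\gamma_i\ne0$, as written in \cite[Section 4.3]{LM}.

\begin{theorem}
Assume that a Lagrangian solution satisfies $|z_i(t)-z_j(t)|\ge d_0>0$ for all $t\ge0$ and $i\ne j$. Then \eqref{new} holds for each vortex, with $c$ depending on $d_0$, $\|\om_0\|$ and the intensities.
\end{theorem}

\begin{proof}
We check Proposition \ref{propmoving} in the frame of $z_1$, with constants depending on the data. We define $w_q$ by the equation in \eqref{ode}, and we count the other vortices among the particles. Formula \eqref{force} then holds once atoms of masses $\gamma_j$, $j\ge2$, are added to the measure $\om_q\,dq$.

The bound on $w_q$ in \eqref{ode} remains true for $|y_q|\le d_0/2$. Outside this ball, $w_q$ is bounded for the vortices, and
\[
|w_q|\le C+C\sum_{j\ge2}|\phi_t(q)-z_j(t)|^{-1}
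\]
for the fluid particles. The integral of this function against $|\om_q|\,dq$ is bounded.

If $r\le d_0/8$, the region $|y|\ge d_0/2$ therefore adds at most $CL$ to \eqref{far}, and Step 2 is unchanged. If $r>d_0/8$ and $\eta_0$ is small, then $|x|\ge d_0/16$ on $I$. In that case $\Om_p$ is bounded and \eqref{S} is immediate. We conclude by Lemma \ref{iteration}.
\end{proof}

\subsection{Growth of the vorticity gradient}

For smooth data in the uniqueness class of \cite{St,LM}, inserting \eqref{old} in the usual argument gives a triple exponential bound on $\nabla\om$. Theorem \ref{main} restores the bound which holds without a point vortex.

\begin{corollary}
Consider a moving vortex with $f=0$. If $\om_0$ is Lipschitz, compactly supported and constant near $z_0$, then $\|\nabla\om(t)\|_{L^\infty}\le\exp(Ce^{Ct})$.
\end{corollary}

\begin{proof}
Fix $T>0$. By Theorem \ref{main}, the particles starting outside a disc on which $\om_0$ is constant stay at distance at least $R=c/(1+T)$ from $z(t)$ on $[0,T]$. As in \cite[Section 4.1]{LM}, $\om$ is then transported by a field in which $K$ is replaced by a smooth truncation, with Lipschitz constant $CR^{-2}$.

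It follows that $\om(t)$ is H\"older continuous, hence that $v(t)$ is Lipschitz, and hence that $\om(t)$ is Lipschitz. Put $Y(t)=\log(e+\|\nabla\om(t)\|_{L^\infty})$. The standard inequality $\|\nabla v\|_{L^\infty}\le CY$ (see \cite{MB}) gives
\[
Y(t)\le C(1+T)^3+C\int_0^tY,\qquad t\le T,
\]
and Gronwall's lemma yields $Y(T)\le Ce^{CT}$.
\end{proof}

\subsection{What is not proved here}

Our estimates hold for every Lagrangian solution. They neither use nor establish uniqueness for general bounded vorticity. We have not tried to optimize the power of the logarithm. Finally, we leave open whether, without a force, a fluid particle can converge to the vortex as $t\to\infty$.

\end{document}
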